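\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\sM}{\mathscr M}\newcommand{\sD}{\mathscr D}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\NS}{\operatorname{NS}}\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Regulator of $K_3$ of Fermat surfaces]{On the regulator of $K_3$ of Fermat surfaces and hypergeometric functions ${}_4F_3$}
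\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct elements in $K_3$ of the Fermat surface of any degree and express their Beilinson regulators by values of ${}_4F_3$. The regulator is non-zero on every transcendental Fermat motive with two equal exponents. Consequently the regulator of weight three is surjective at each infinite place when the degree is at most $9$.
\end{abstract}

\maketitle

\section{Introduction}

The $L$-functions of Fermat varieties are products of Hecke $L$-functions, so the Beilinson conjecture \cite{beilinson} makes explicit predictions about their $K$-groups. In particular, it predicts many elements which we do not know how to construct. For the Fermat curve $X_N\colon x^N+y^N=1$, Ross \cite{ross} found the element $\{1-x,1-y\}$ of $K_2$. Otsubo \cite{otsubo} computed its regulator on each motive of $X_N$ in terms of ${}_3F_2(1)$, and deduced that the regulator is surjective at each infinite place of $\Q(\mu_N)$. This paper treats the corresponding problem in dimension two.

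Let $k$ be a number field containing $\mu_{2N}$, and let $S_N$ be the Fermat surface
$$x_0^N+y_0^N=z_0^N+w_0^N$$
over $k$. For an infinite place $v$, given by an embedding $k\subset\C$, we have the regulator map
$$r_{\sD,v}\colon H^3_\sM(S_N,\Q(3))=K_3(S_N)^{(3)}_\Q\longrightarrow H^3_\sD(S_{N,\C},\R(3))=H^2(S_N(\C),\R(2)).$$
The conjecture implies that $r_{\sD,v}\otimes\R$ is surjective, a statement often called the Hodge-$\sD$-conjecture. Borel's theorem accounts for the N\'eron--Severi part of the target, so the question concerns the transcendental part.

For $N=4,6$, the transcendental part has complex multiplication by an imaginary quadratic field, and Deninger's theorem \cite{deninger} applies. In general, Sreekantan \cite{sreekantan} showed that symbols of functions with divisors on the coordinate curves contribute nothing to the primitive part. So the most direct imitation of Ross' construction fails. Asakura \cite{asakura} generalized the Ross symbol to another family of varieties, $\prod_i(1-x_i^{n_i})=t$. There are also elements in $K_1$ of Fermat surfaces, studied by Asakura, Otsubo and Terasoma \cite{aot}, and in $K_4$ of Fermat curves, due to Brunault, Lilienfeldt and Nemoto \cite{bln}.

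We use functions which vanish along lines of $S_N$. Put $x=x_0/w_0$, $y=y_0/w_0$, $u=z_0/y_0$, and
$$e_N=\{1-y,1-x,1-u\}.$$
The primitive motive of $S_N$ is a sum of motives of rank one, indexed by quadruples of non-zero exponents in $\Z/N\Z$ with sum zero. We show that the component of $e_N$ with exponents $(a,b-a,a,-a-b)$ extends to $S_N$. Our main result, Theorem \ref{main}, says that its regulator is an elementary multiple of
$$F(\alpha,\beta)-F(1-\alpha,1-\beta),\qquad \alpha=\frac aN,\quad \beta=\frac bN,$$
where $0<a,b<N$ and
$$F(\alpha,\beta)=\frac{\varGamma(\alpha)^2\,\varGamma(1-\alpha+\beta)}{\beta^2\,\varGamma(\alpha+\beta)}\;
{}_4F_3\left({1,\ \beta,\ \beta,\ 1-\alpha+\beta\atop 1+\beta,\ 1+\beta,\ \alpha+\beta};1\right),$$
and that it does not vanish. This agrees with the suggestion of Asakura and Otsubo \cite{ao} that regulators of motives with complex multiplication by an abelian field should be values of ${}_{p+1}F_p$. The computation follows the plan of \cite{otsubo}: project to a character, integrate term by term, and use monotonicity. The new points are the cancellation of the residues along the lines, and the use of Dixon's formula to locate the zeros of the above difference.

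It follows that $K_3(S_N)$ has elements with non-zero transcendental regulator for every $N\ge4$ (Corollary \ref{cor-rank}), and that $r_{\sD,v}\otimes\R$ is surjective for $N\le9$ (Corollary \ref{cor-nine}). Using the recently announced Hodge conjecture for CM abelian varieties \cite{openai}, we also obtain the surjectivity over $\Qb$ for $S_N$, for $X_N\times X_N$, and for abelian varieties with complex multiplication by $\Q(\mu_N)$, whenever $\varphi(N)\le6$ (Theorem \ref{cm}). No other result depends on \cite{openai}.

These results fall short of the Beilinson conjecture in three respects. For general $N$, we do not reach the motives with four distinct exponents. We obtain one element for each motive, whereas surjectivity at all the places simultaneously requires $[k:\Q]/2$ elements. Finally, we do not prove the relation with $L$-values; see Remark \ref{numerical} for a numerical check.

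The paper is organized as follows. In \S2 we recall the decomposition of the cohomology of $S_N$. In \S3 we construct the elements. The main results are stated in \S3.4 and proved in \S3.5 and \S3.6, and \S3.7 contains the application to abelian varieties.

\section{Fermat motives}

\subsection{Fermat surfaces}

Let $N\ge3$. We fix the embedding $k\subset\C$ and write $r_\sD$ for $r_{\sD,v}$. Put $\zeta=e^{2\pi i/N}$ and $E=\Q(\mu_N)\subset\C$. The open subset $y_0w_0\neq0$ of $S_N$ has the equation
\begin{equation}\label{affine}
1-x^N=y^N(1-u^N).
\end{equation}
Let $U$ be its open subset where $(1-x^N)(1-y^N)\ne0$. For $\eta\in\mu_N$, the functions $1-\eta x$, $1-\eta y$, $1-\eta u$ are units on $U$. The complement $D=S_N-U$ consists of the curves $y_0=0$ and $w_0=0$, and the $2N^2$ lines
$$\{x=\eta,\ u=\eta'\},\qquad \{y=\eta,\ u=\eta'x\}\qquad(\eta,\eta'\in\mu_N).$$

Write two copies of $X_N$ as $x^N+p^N=1$ and $u^N+q^N=1$. Then $y=p/q$ defines a dominant rational map
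$$\pi\colon X_N\times X_N\dashrightarrow S_N.$$

\subsection{Group actions and projectors}

The group $G=\mu_N^4/\mu_N$ acts on $S_N$ by scaling the homogeneous coordinates, and it preserves $U$. Its characters are the quadruples $\theta=(a_0,a_1,a_2,a_3)$ in $\Z/N\Z$ with sum zero. The projector
$$p^\theta=\frac1{N^3}\sum_{g\in G}\theta(g)^{-1}g^*$$
defines the Fermat motive $(S_N,p^\theta)$ with coefficients in $E$. Put $V(\theta)=p^\theta H^2(S_N(\C),\C)$. Since $\mu_{2N}\subset k$, every permutation of the four exponents is induced by an automorphism of $S_N$ over $k$.

Let $I_N$ be the set of $\theta$ with all $a_i\neq0$. For $a\ne0$, let $\langle a\rangle\in\{1,\dots,N-1\}$ be its representative, and put $|\theta|=\sum_i\langle a_i\rangle/N$. The following facts are classical (cf.\ \cite{shioda}). The primitive cohomology is $\bigoplus_{\theta\in I_N}V(\theta)$. Each summand is one-dimensional, of Hodge type $(3-|\theta|,|\theta|-1)$.

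We call $\theta\in I_N$ \emph{algebraic} if $|h\theta|=2$ for all $h\in(\Z/N\Z)^*$, and \emph{transcendental} otherwise. By the Lefschetz $(1,1)$-theorem, $\NS(S_{N,\C})\otimes\C$ is spanned by the hyperplane class and the $V(\theta)$ with $\theta$ algebraic.

\subsection{Index sets}

Define
$$J_N=\{(a,b)\in(\Z/N\Z)^2\mid 2a,\ b,\ a+b,\ a-b\neq0\},$$
and for $(a,b)\in J_N$ put
$$\theta^{a,b}=(a,\,b-a,\,a,\,-a-b)\in I_N.$$
If $g\in G$ multiplies $(x,y,u)$ by $(\eta_1,\eta_2,\eta_3)$, then $\theta^{a,b}(g)=\eta_1^a\eta_2^b\eta_3^a$. We write $\|t\|$ for the distance from $t\in\R$ to $\Z$.

\begin{lemma}\label{index}\
\begin{enumerate}
\item A transcendental character with two equal exponents is a permutation of some $\theta^{a,b}$ with $(a,b)\in J_N$.
\item If $N\le9$, every transcendental character has two equal exponents.
\item Let $(a,b)\in J_N$, $\alpha=\langle a\rangle/N$ and $\beta=\langle b\rangle/N$. If $\|\alpha\|>\|\beta\|$, then $V(\theta^{a,b})$ is of type $(1,1)$. If $\|\alpha\|<\|\beta\|$, it is of type $(2,0)$ for $\alpha<1/2$ and of type $(0,2)$ for $\alpha>1/2$.
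\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a permutation, the character is $(a,b-a,a,-a-b)$. If $b=0$ or $2a=0$, its exponents form two pairs of opposite elements, so it is algebraic.

(ii) Four distinct integers between $1$ and $N-1$ have a sum between $10$ and $4N-10$. For $N\le9$, the only possible multiple of $N$ in this range is $2N$. This applies to every $h\theta$.

(iii) Changing the sign of $b$ permutes the exponents, and changing the signs of both $a$ and $b$ conjugates the character. So we may assume $\alpha,\beta\le1/2$. Then $|\theta^{a,b}|$ is $1$ if $\alpha<\beta$, and $2$ if $\alpha>\beta$.
\end{proof}

\section{Regulators of Fermat motives}

\subsection{Motivic cohomology and the regulator}

We identify $H^3_\sM(-,\Q(3))$ with $\CH^3(-,3)_\Q$. The localization theorem \cite{bloch} gives an exact sequence
$$\CH^3(S_N,3)\longrightarrow\CH^3(U,3)\longrightarrow\CH^2(D,2).$$
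Since $\CH^1(K,2)=0$ for a field $K$, the last group injects into $\bigoplus_C\CH^2(k(C),2)=\bigoplus_CK_2(k(C))$, where $C$ runs through the components of $D$. On symbols, the resulting maps are the residues $\partial_C$ of Milnor $K$-theory, up to sign. Hence a linear combination of symbols of units on $U$ extends to $S_N$ if all its residues vanish.

For $Y=S_N$ or $U$, we have $H^3_\sD(Y_\C,\R(3))=H^2(Y(\C),\R(2))$, compatibly with restriction. Note that $\R(2)=\R$. For units $f_1,f_2,f_3$ on $U$, put
\begin{align*}
r(f_2,f_3)&=\log|f_2|\,d\arg f_3-\log|f_3|\,d\arg f_2,\\
r(f_1,f_2,f_3)&=\log|f_1|\,\Re(d\log f_2\wedge d\log f_3)+d\arg f_1\wedge r(f_2,f_3).
\end{align*}
By the product formula in real Deligne cohomology (cf.\ \cite{ev}), the closed form $r(f_1,f_2,f_3)$ represents $r_\sD\{f_1,f_2,f_3\}$. This fixes our sign convention. We have $dr(f_2,f_3)=\Im(d\log f_2\wedge d\log f_3)$. So, wherever a branch of $\log f_1$ is chosen,
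\begin{equation}\label{branch}
r(f_1,f_2,f_3)=\Re(\log f_1\,d\log f_2\wedge d\log f_3)+d\bigl(\arg f_1\cdot r(f_2,f_3)\bigr).
\end{equation}
We extend $r_\sD$ linearly to $E$-coefficients, with values in $H^2(Y(\C),\C)$.

\subsection{Elements in motivic cohomology}

For $f=x,y,u$, put
$$[f]_a=\frac1N\sum_{\eta\in\mu_N}\eta^{-a}\otimes(1-\eta f)\ \in E\otimes\mathscr O(U)^*.$$
We write this group additively and extend symbols $E$-multilinearly. They are then alternating, and
$$p^{\theta^{a,b}}e_N=\{[y]_b,[x]_a,[u]_a\}.$$

\begin{proposition}\label{extend}
For $(a,b)\in J_N$, the element $p^{\theta^{a,b}}e_N$ is the restriction of an element
$$e_N^{a,b}\in p^{\theta^{a,b}}\bigl(E\otimes H^3_\sM(S_N,\Q(3))\bigr).$$
\end{proposition}

\begin{proof}
Write $\theta=\theta^{a,b}$ and $e=p^\theta e_N$. It suffices to show that the residues of $e$ vanish, for we may then apply $p^\theta$ to any extension. Since $g^*e=\theta(g)e$, we need only consider one curve in each $G$-orbit.

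Let $C$ be $y_0=0$ or $w_0=0$. It is fixed pointwise by a subgroup $\mu_N\subset G$, on which $\theta$ has the non-zero exponent $b-a$ or $-a-b$. For $g$ in this subgroup, $\partial_Ce=g^*\partial_Ce=\theta(g)\partial_Ce$. Hence $\partial_Ce=0$.

Let $C=\{y=1,\ u=x\}$. The elements $[x]_a$ and $[u]_a$ are combinations of units along $C$, and they have the same restriction to $C$. So $\partial_Ce$ is a multiple of $\{[x]_a,[x]_a\}=0$.

Let $C=\{x=u=1\}$. Then $e=\{[y]_b,[x]_a,w\}$, where
$$w=[u]_a-[x]_a=\frac1N\sum_{\eta\in\mu_N}\eta^{-a}\otimes\frac{1-\eta u}{1-\eta x}.$$
For $\eta\ne1$, the fraction restricts to $1$ on $C$. For $\eta=1$, equation \eqref{affine} gives
$$\frac{1-u}{1-x}=y^{-N}\,\frac{1+x+\dots+x^{N-1}}{1+u+\dots+u^{N-1}},$$
which restricts to $y^{-N}$. So $\partial_Ce$ is a multiple of $\{[y]_b,y\}$. This is zero, because $\{1-\eta y,y\}=\{1-\eta y,\eta y\}=0$ modulo torsion.
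\end{proof}

We choose any such $e_N^{a,b}$. Theorem \ref{main} shows that its regulator does not depend on the choice.

\begin{remark}
Both cancellations along the lines use the equality of the two exponents. For $\{[y]_b,[x]_a,[u]_{a'}\}$, the last computation gives instead a multiple of $\{[y]_b,c\}$, where $c=\sum_{\eta\ne1}(\eta^{-a'}-\eta^{-a})\otimes(1-\eta)$.
\end{remark}

\subsection{A homology class}

Let $A$ be the automorphism of $X_N$ which multiplies the first affine coordinate by $\zeta$. We define two paths on $X_N(\C)$, both from $(0,1)$ to $(0,\zeta)$.
\begin{itemize}
\item Along $\lambda_1$, the function $x^N$ goes from $0$ to $1/2$, turns once anticlockwise on the circle $|x^N-1|=1/2$, and returns to $0$. On the first segment, $x\ge0$.
\item Along $\lambda_2$, the function $u^N$ goes from $0$ to $-3$, turns once anticlockwise on the circle $|u^N|=3$, and returns to $0$. On the first segment, $\arg u=\pi/N$.
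\end{itemize}
Then $\gamma_i=\lambda_i-A\lambda_i$ is a cycle. We put
$$\gamma=\pi_*(\gamma_1\times\gamma_2),$$
a $2$-cycle on $S_N(\C)$. On $\gamma_1$ we have $0<|p|\le1$, with equality only at $x=0$. On $\gamma_2$ we have $|q|\ge1$, with equality only at $u=0$. Therefore $\gamma$ lies in $U(\C)\cap\{|y|<1\}$, except for finitely many points with $x=u=0$.

\begin{lemma}\label{periods}
Let $0<a<N$ and $n>0$ be integers, and put $\alpha=a/N$, $m=n/N$. Then
\begin{align*}
\int_{\gamma_1}x^ap^{\,n-N}\frac{dx}x&=\frac{(1-\zeta^a)(1-\zeta^n)}N\,B(\alpha,m),\\
\int_{\gamma_2}u^aq^{-n-N}\frac{du}u&=\frac{(1-\zeta^a)(1-\zeta^{a-n})}N\,e^{\pi i\alpha}B(\alpha,m+1-\alpha),
\end{align*}
where $B$ is the Beta function.
\end{lemma}

\begin{proof}
In both cases the factor $1-\zeta^a$ comes from $A$. In $\lambda_1$, shrink the circle to a point. Its contribution tends to $0$ since $m>0$, and the turn multiplies the form by $\zeta^n$. The first segment contributes $N^{-1}\int_0^1t^{\alpha-1}(1-t)^{m-1}dt$.

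In $\lambda_2$, let the radius tend to infinity. The contribution of the circle tends to $0$ since $\alpha<m+1$, and the turn multiplies the form by $\zeta^{a-n}$. With $u^N=-t$, the first segment contributes $N^{-1}e^{\pi i\alpha}\int_0^\infty t^{\alpha-1}(1+t)^{-m-1}dt$.
\end{proof}

\subsection{Main results}

\begin{definition}
For $0<\alpha<1$ and $\beta>0$, put
\begin{equation}\label{defF}
F(\alpha,\beta)=\sum_m\frac{B(\alpha,m)\,B(\alpha,m+1-\alpha)}m
=\varGamma(\alpha)^2\sum_m\frac{\varGamma(m+1-\alpha)}{m^2\,\varGamma(m+\alpha)},
\end{equation}
where $m$ runs through $\beta,\beta+1,\beta+2,\dots$. The terms are $O(m^{-1-2\alpha})$, so the series converges. It is the ${}_4F_3$-value of the introduction.
\end{definition}

\begin{theorem}\label{main}
Let $(a,b)\in J_N$, $\alpha=\langle a\rangle/N$ and $\beta=\langle b\rangle/N$. Then
\begin{multline*}
\int_\gamma r_\sD(e_N^{a,b})=\frac{8e^{4\pi i\alpha}}{N^3}\,\sin^2(\pi\alpha)\,\sin(\pi\beta)\,\sin\bigl(\pi(\beta-\alpha)\bigr)\\
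\times\bigl(F(\alpha,\beta)-F(1-\alpha,1-\beta)\bigr),
\end{multline*}
and this number is not zero. In particular, $r_\sD(e_N^{a,b})$ spans $V(\theta^{a,b})$.
\end{theorem}

We draw two consequences before giving the proof.

\begin{corollary}\label{cor-rank}
The image of $r_\sD\otimes\C$ contains $V(\theta)$ for every transcendental $\theta$ with two equal exponents. The image of $H^3_\sM(S_N,\Q(3))$ in $K_3^M(k(S_N))\otimes\Q$ is non-zero for every $N\ge4$, and has dimension at least $3N^2-O(N)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Lemma \ref{index} (i), using the automorphisms which permute the exponents.

An element which vanishes at the generic point vanishes on a Zariski open set, so its regulator is a combination of classes of curves. Hence the dimension in question is at least the number of transcendental $\theta$ with two equal exponents. By Lemma \ref{index} (iii), $\theta^{a,b}$ is transcendental if $0<\|\alpha\|<\|\beta\|$. This holds for $(a,b)=(1,2)$ when $N\ge4$, and for $N^2/2-O(N)$ pairs in all. There are six choices for the positions of the equal exponents, and only $O(N)$ characters are counted more than once.
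\end{proof}

\begin{corollary}\label{cor-nine}
Let $N\le9$ and $\mu_{2N}\subset k$. For every infinite place $v$ of $k$, the map
$$r_{\sD,v}\otimes\R\colon H^3_\sM(S_N,\Q(3))\otimes\R\longrightarrow H^3_\sD(S_{N,\C},\R(3))$$
is surjective.
\end{corollary}

\begin{proof}
The transcendental part is covered by Corollary \ref{cor-rank} and Lemma \ref{index} (ii). Let $Z$ be a divisor defined over a finite extension $L$ of $k$, and let $\kappa\in H^1_\sM(L,\Q(2))$. Up to normalization, the regulator of the trace of $Z\cup\kappa$ to $k$ is $\sum_\tau r_\tau(\kappa)[Z_\tau]$, where $\tau$ runs through the embeddings $L\to\C$ over $k$. No two of these are complex conjugate, because $k\not\subset\R$. By Borel's theorem \cite{borel}, the numbers $r_\tau(\kappa)$ can be prescribed arbitrarily if we allow $\kappa$ to have real coefficients. So the image contains the N\'eron--Severi part.
\end{proof}

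\subsection{Calculation of the regulators}

We prove the formula of Theorem \ref{main}. Write $\theta=\theta^{a,b}$, and take $0<a,b<N$. The form
$$\rho=p^\theta\, r(1-y,1-x,1-u)$$
represents the restriction of $r_\sD(e_N^{a,b})$ to $U$. Since $\gamma$ is not contained in $U$, we first move it away from the points $x=u=0$.

For $0<\varepsilon\le1/2$, let $P_\varepsilon$ be the subset of the surface \eqref{affine} where $|x|,|u|\le\varepsilon$. It is $G$-stable, and is a disjoint union of $N$ polydiscs with coordinates $(x,u)$. We have
\begin{equation}\label{local}
1-y^N=\frac{x^N-u^N}{1-u^N},
\end{equation}
so $D$ meets each polydisc in the cone $x^N=u^N$.

\begin{lemma}\label{limit}
We have
$$\int_\gamma r_\sD(e_N^{a,b})=\lim_{\varepsilon\to0}\int_{\gamma\setminus P_\varepsilon}\rho.$$
\end{lemma}

\begin{proof}
Neither side changes if we replace $\gamma$ by $\gamma^\theta=N^{-3}\sum_g\theta(g)^{-1}g_*\gamma$. In each polydisc, $\gamma^\theta\cap P_\varepsilon$ is a linear combination of products of two segments issuing from the origin, on which $x^N\ge0\ge u^N$. Its boundary $c_\varepsilon$ is thus a $1$-cycle in $P_\varepsilon\cap U$. It is the image of $c_{1/2}$ under the map $s_\varepsilon\colon(x,u)\mapsto(2\varepsilon x,2\varepsilon u)$ of each polydisc.

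Let $g_0\in G$ multiply $(x,y,u)$ by $(\zeta,1,\zeta)$. It multiplies $c_{1/2}$ by $\theta(g_0)=\zeta^{2a}\ne1$. On the other hand, it acts trivially on $H_1(P_{1/2}\cap U,\C)$, being homotopic to the identity through the rotations $(x,u)\mapsto(e^{it}x,e^{it}u)$. Hence $c_{1/2}=\partial T$ for a $2$-chain $T$ in $P_{1/2}\cap U$. The cycle
$$(\gamma^\theta\setminus P_\varepsilon)+s_{\varepsilon*}T$$
lies in $U$. It is homologous to $\gamma^\theta$ in $S_N(\C)$, since the polydiscs are contractible.

It remains to show that $\int_Ts_\varepsilon^*\rho\to0$. The form $\rho$ is a combination of forms $r(f_1,f_2,f_3)$ with $f_1=1-\eta_2y$, $f_2=1-\eta_1x$, $f_3=1-\eta_3u$. Near each centre, $f_1$ is a unit or a unit times $x^N-u^N$, by \eqref{local}. So, after pulling back to the compact support of $T$, we have $\log|f_1|=O(|\log\varepsilon|)$ and $d\arg f_1=O(1)$. For $i=2,3$, both $\log|f_i|$ and $d\log f_i$ are $O(\varepsilon)$. The integral is therefore $O(\varepsilon^2|\log\varepsilon|)$.
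\end{proof}

On $\gamma\setminus P_\varepsilon$ we have $|y|<1$, so we may apply \eqref{branch} with the principal branch of $\log(1-\eta_2y)$. Its argument is bounded, so by Stokes' theorem the exact term contributes $O(\varepsilon^2)$. Put
$$\varOmega^{a,b}=p^{\theta^{a,b}}\bigl(\log(1-y)\,d\log(1-x)\wedge d\log(1-u)\bigr).$$
Complex conjugation takes $\theta^{a,b}$ to $\theta^{-a,-b}$, and we obtain
\begin{equation}\label{two}
\int_\gamma r_\sD(e_N^{a,b})=\frac12\left(\int_\gamma\varOmega^{a,b}+\overline{\int_\gamma\varOmega^{-a,-b}}\right).
\end{equation}

Now we have
\begin{align*}
\frac1N\sum_\eta\eta^{-b}\log(1-\eta y)&=-\sum_{n>0,\ n\equiv b}\frac{y^n}n,\\
\frac1N\sum_\eta\eta^{-a}\,d\log(1-\eta x)&=-\frac{x^a}{1-x^N}\frac{dx}x,
\end{align*}
where the congruence is modulo $N$. Hence
$$\pi^*\varOmega^{a,b}=-\sum_{n>0,\ n\equiv b}\frac1n\left(x^ap^{\,n-N}\frac{dx}x\right)\wedge\left(u^aq^{-n-N}\frac{du}u\right).$$
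On $\gamma_1\times\gamma_2$, this series is dominated by a constant times $-\log(1-|y|)\,|dx|\,|du|$, which is integrable by \eqref{local}. We may thus integrate term by term, and Lemma \ref{periods} gives
$$\int_\gamma\varOmega^{a,b}=-N^{-3}\,c(\alpha,\beta)\,F(\alpha,\beta),$$
where
\begin{align*}
c(\alpha,\beta)&=(1-\zeta^a)^2(1-\zeta^b)(1-\zeta^{a-b})\,e^{\pi i\alpha}\\
&=16\,e^{4\pi i\alpha}\sin^2(\pi\alpha)\,\sin(\pi\beta)\,\sin\bigl(\pi(\alpha-\beta)\bigr).
\end{align*}
Since $\overline{c(1-\alpha,1-\beta)}=-c(\alpha,\beta)$, the formula of Theorem \ref{main} follows from \eqref{two}.

\subsection{Hypergeometric functions and the end of the proof}

For $(a,b)\in J_N$, we have $c(\alpha,\beta)\ne0$ and $\alpha+\beta\ne1$. So the following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
Let $0<\alpha,\beta<1$.
\begin{enumerate}
\item We have $F(1-\alpha,\alpha)=F(\alpha,1-\alpha)=\dfrac{\pi^3}{2\sin^3(\pi\alpha)}$.
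\item The difference $F(\alpha,\beta)-F(1-\alpha,1-\beta)$ has the same sign as $1-\alpha-\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Dixon's formula (cf.\ \cite[\S2.3.3]{slater}) states that, for $1+s-t-t'>0$,
\begin{multline*}
{}_3F_2\left({2s,\ t,\ t'\atop 1+2s-t,\ 1+2s-t'};1\right)\\
=\frac{\varGamma(1+s)\,\varGamma(1+2s-t)\,\varGamma(1+2s-t')\,\varGamma(1+s-t-t')}
{\varGamma(1+2s)\,\varGamma(1+s-t)\,\varGamma(1+s-t')\,\varGamma(1+2s-t-t')}.
\end{multline*}
Taking $s=t=t'=\alpha$, we find
\begin{align*}
F(1-\alpha,\alpha)&=\varGamma(1-\alpha)^2\sum_{j\ge0}\frac{\varGamma(j+2\alpha)}{j!\,(j+\alpha)^2}\\
&=\varGamma(1-\alpha)^2\,\frac{\varGamma(2\alpha)}{\alpha^2}\cdot\frac{\varGamma(1+\alpha)^3\,\varGamma(1-\alpha)}{\varGamma(1+2\alpha)}
=\frac12\,\varGamma(\alpha)^3\,\varGamma(1-\alpha)^3.
\end{align*}
This equals $\pi^3/(2\sin^3(\pi\alpha))$, which is invariant under $\alpha\mapsto1-\alpha$.

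(ii) Each of $B(\alpha,m)$, $B(\alpha,m+1-\alpha)$ and $1/m$ is positive and strictly decreasing in $m$. By \eqref{defF}, $F$ is strictly decreasing in its second variable. Hence the difference is strictly decreasing in $\beta$, and by (i) it vanishes at $\beta=1-\alpha$.
\end{proof}

\begin{remark}\label{numerical}
The transcendental motive of the Fermat quartic surface corresponds to the newform $f=\eta(4\tau)^6$ of weight $3$, where $\eta$ is the Dedekind function. Summing the series, one finds that
$$F(\tfrac14,\tfrac12)-F(\tfrac34,\tfrac12)\qquad\text{and}\qquad\frac{128\sqrt2}{\pi}\,L(f,3)$$
are both about $55.56$. An equality of this form is what the Beilinson conjecture predicts. We do not prove it here.
\end{remark}

\subsection{Abelian varieties with complex multiplication}

We use the main theorem of the preprint \cite{openai}: every rational Hodge class on a complex abelian variety with complex multiplication is algebraic.

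\begin{theorem}\label{cm}
Suppose that $\varphi(N)\le6$, that is, $N\le10$ or $N=12,14,18$. Let $Y$ be one of the following varieties over $\Qb\subset\C${\rm:} the surface $S_N$, the surface $X_N\times X_N$, or an abelian variety whose simple factors have complex multiplication by subfields of $\Q(\mu_N)$. Then
$$r_\sD\otimes\R\colon H^3_\sM(Y,\Q(3))\otimes\R\longrightarrow H^2(Y(\C),\R(2))$$
is surjective.
\end{theorem}

\begin{proof}
The N\'eron--Severi part is treated as in Corollary \ref{cor-nine}. For any $M$, the simple factors of the Jacobian $\operatorname{Jac}X_M$ have complex multiplication by subfields of $\Q(\mu_M)$. Through $\pi$ and the Abel--Jacobi map, the transcendental parts of $H^2(S_M)$ and $H^2(X_M\times X_M)$ are direct summands of $H^2((\operatorname{Jac}X_M)^2)$, and the inclusions and projections are given by algebraic correspondences. Regulators commute with correspondences, so we may assume that $Y$ is an abelian variety.

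Let $T\subset H^2(Y(\C),\Q)$ be an irreducible transcendental Hodge substructure. Choose a line $\ell\subset T\otimes\Qb$ stable under the Mumford--Tate torus. For $\sigma\in\Gal(\Qb/\Q)$, let $(1+\epsilon(\sigma),1-\epsilon(\sigma))$ be the Hodge type of $\sigma\ell$. The function $\epsilon$, up to translation, determines $T$ up to isomorphism (cf.\ \cite[Ch.~0--1]{schappacher}). By our assumption, it is a non-zero odd function $(\Z/N\Z)^*\to\{1,0,-1\}$.

A pair $(\alpha,\beta)$ coming from $J_M$, for any $M$, defines in the same way a function $\epsilon_{\alpha,\beta}$, which is given by Lemma \ref{index} (iii). Suppose that $\epsilon$ is a translate of $\epsilon_{\alpha,\beta}$. Then $T$ is a quotient of the rational Hodge structure underlying $\sum_hV(\theta^{ha,hb})\subset H^2(S_M(\C),\C)$, where $h\in(\Z/M\Z)^*$. The quotient map is algebraic, by \cite{openai} applied to $(\operatorname{Jac}X_M)^2\times Y$. Hence $T\otimes\R$ lies in the image of the regulator, by Theorem \ref{main}.

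It suffices to consider $N=5,8,12,7,9$. The table lists one non-zero odd function from each translation class, by its values at the indicated $h$, together with a pair which realizes it. For $N=7,9$, translation is generated by $(i,j,l)\mapsto(j,l,-i)$, and the five classes have $6,6,6,6,2$ elements.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|lll}
N&h&\multicolumn{3}{c}{\epsilon(h)\ :\ (\alpha,\beta)}\\ \hline
5&1,2&(1,0):(\frac15,\frac25)&(1,1):(\frac15,\frac12)&\\ \hline
8&1,3&(1,0):(\frac18,\frac14)&(1,1):(\frac18,\frac12)&(1,-1):(\frac14,\frac12)\\ \hline
12&1,5&(1,0):(\frac1{12},\frac14)&(1,1):(\frac14,\frac12)&(1,-1):(\frac13,\frac12)\\ \hline
7&1,3,2&(1,0,0):(\frac17,\frac37)&(1,1,0):(\frac1{14},\frac14)&(1,0,1):(\frac17,\frac27)\\
&&(1,1,1):(\frac17,\frac12)&(1,-1,1):\text{see below}&\\ \hline
9&1,2,4&(1,0,0):(\frac19,\frac16)&(1,1,0):(\frac19,\frac14)&(1,-1,0):(\frac1{18},\frac29)\\
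&&(1,1,1):(\frac19,\frac12)&(1,-1,1):(\frac13,\frac12)&
\end{array}
$$

In the remaining case, $T$ is isomorphic to the transcendental part of $H^2(C\times C)$, where $C$ is an elliptic curve with complex multiplication by $\Q(\sqrt{-7})$. Deninger \cite{deninger} proved the weak Beilinson conjecture for Hecke characters of imaginary quadratic fields. This provides an element of $H^3_\sM(C\times C,\Q(3))$ with non-zero transcendental regulator. Its images under the endomorphisms of one factor span $T\otimes\R\simeq\C$, and we transfer them to $Y$ by \cite{openai} as before.
\end{proof}

\end{document}
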